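\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\pr}{\noindent\textbf{\textit{Proof: }}}
\newcommand{\cqfd}{\hfill$\square$\par\medskip}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\title{\bf A necessary and sufficient condition for blow up at the hyperbolic boundary for the PSA system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $2\times2$ system of gas-solid chromatography with sorption effect. Bourdarias, Gisclon and Junca found an initial concentration for which the velocity blows up at the characteristic boundary $\{t=0\}$. We ask which concentrations have this property. To each bounded initial concentration we attach a number $\bR$, computed from convex envelopes. For regulated data, in particular for continuous data and for data in any space $BV^s$, a bounded entropy solution exists if and only if $\bR<1$. For arbitrary bounded data the threshold is located up to a constant factor, and this characterizes the profiles which blow up at every amplitude. For an explicit family of data we compute the critical amplitude.
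\end{abstract}

\noindent{\bf AMS Classification}: 35L65, 35L67, 35B44, 35Q35.

\medskip
\noindent{\bf Key words}: conservation laws, entropy solutions, blow up, characteristic boundary, gas chromatography, Burgers equation, convex envelope.

\section{Introduction}

In the isothermal ``Pressure Swing Adsorption'' (PSA) process, two gases with concentrations $c$ and $1-c$ flow through a column with a common velocity $u$. The adsorbed concentrations are given by isotherms $q_1(c)$ and $q_2(c)$, which we take of class $C^3$ on $[0,1]$, with $q_1'\ge0\ge q_2'$. With $h=q_1+q_2$ and $I=c+q_1$, the mass balances form the PSA system
\begin{equation}\label{psa}
\dx u+\dt h(c)=0,\qquad \dx(uc)+\dt I(c)=0 .
\end{equation}
We consider it on $\cQ=\,]0,T[\,\times\,]0,X[$, with measurable data
\begin{equation}\label{data}
c(0,x)=c_0(x),\qquad c(t,0)=c_b(t),\qquad u(t,0)=u_b(t),\qquad \ln u_b\in L^\infty(0,T).
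\end{equation}
The system is hyperbolic in the direction of $x$, and $\{t=0\}$ is a characteristic boundary.

Bourdarias, Gisclon and Junca proved that bounded entropy solutions exist for $BV$ concentrations \cite{BGJ07}. In \cite{BGJ10}, under four assumptions on the isotherms, they built a solution whose velocity blows up at the point $(0,X)$. Their datum $c_0$ jumps infinitely often between two values, and each shock multiplies the velocity by a fixed factor. With Peng \cite{BGJP}, they then extended the existence theory to the space $BV^{1/3}$ of functions of finite cubic variation, and showed that the exponent $1/3$ is critical. The same exponent occurs in the work of Haspot and Junca \cite{HJ} on $2\times2$ systems with a linearly degenerate field. For triangular systems, Bourdarias, Choudhury, Guelmame and Junca \cite{BCGJ} prove existence in $BV^{1/3}$ and give a blow up example which belongs to $BV^s$ for all $s<1/3$.

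These results provide a sufficient condition for boundedness, and examples outside it. They do not tell what happens to a given datum which is not in $BV^{1/3}$. This is the question treated here. We define a number $\bR=\bR(c_0)\in[0,+\infty]$ and prove the following, for $c_b\in BV^{1/3}$ (Theorem \ref{main}).
\begin{quote}
\emph{If $c_0$ has one-sided limits at every point of $[0,X]$, a bounded entropy solution exists if and only if $\bR<1$.}
\end{quote}
For general bounded $c_0$, the threshold $1$ is replaced by two constants. In particular a perturbation $\bar c+\eps\varphi$ of a constant state blows up for all $\eps>0$ exactly when $\varphi$ cannot be approximated in $L^2$ by one-sided Lipschitz functions at a certain rate (Corollary \ref{small}).

The number $\bR$ measures a chain reaction. The waves located near $x$ evolve with the local time $\int_0^tu(s,x)\,ds$. Their shocks increase the velocity downstream. This advances the local time there, so that further waves break. The velocity is unbounded when this process can amplify the local time by an arbitrarily large factor. This depends on the amplitude of the datum as well as on its regularity, and Proposition \ref{example} shows that no linear space of data describes it.

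Section \ref{secPSA} recalls the properties of the system and states our assumption. Section \ref{secB} defines and studies the amplification. In Section \ref{secMain} we state, discuss and prove the criterion.

\section{The PSA system}\label{secPSA}

\subsection{General properties}

We use the functions of \cite{BGJ07,BGJ10}:
$$H=I'-ch'\ge1,\qquad f=q_1-ch,\qquad G>0\ \hbox{ with }\ HG'=-h'G,\qquad W=u\,G(c).$$
They satisfy $H'-h'=f''$ and $(HG)'=f''G$. The entropy $u\psi(c)$ has the flux $Q(c)$, where $Q'=h'\psi+H\psi'$.

\begin{definition}
A weak entropy solution is a pair $(u,c)$ with $0\le c\le1$ and $u\ge0$, such that $u$ is bounded on $]0,T[\,\times\,]0,X'[$ for each $X'<X$, and
$$\iint_\cQ\big(u\psi(c)\,\dx\zeta+Q(c)\,\dt\zeta\big)+\int_0^Tu_b\psi(c_b)\zeta(t,0)\,dt+\int_0^XQ(c_0)\zeta(0,x)\,dx\ge0$$
for all convex Lipschitz $\psi$ and all Lipschitz $\zeta\ge0$ with compact support in $[0,T[\,\times[0,X[$. It is called bounded if $u\in L^\infty(\cQ)$.
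\end{definition}

We shall use the existence theorem of \cite{BGJ07}: \emph{if $c_0$ and $c_b$ have bounded variation and $\ln u_b\in L^\infty$, there is a bounded weak entropy solution.}

Infima, suprema and oscillations of data are essential ones. The cubic variation $V(b,J)$ is the supremum of $\sum_i(\osc_{J_i}b)^3$ over families of disjoint open intervals $J_i\subset J$. The space $BV^{1/3}$ is defined by $V<\infty$.

\subsection{Main assumption}

Our only assumption is:
$$c_0 \hbox{ and } c_b\hbox{ take values in an interval }\cI=[c_*,c^*]\hbox{ on which } G''<0\hbox{ and } f''\neq0.\eqno{(H)}$$
These are assumptions (H1) and (H3) of \cite{BGJ10}, restricted to the range of the data. On $\cI$ we set
\begin{equation}\label{gamma}
\Lambda=\frac1{HG},\qquad \gamma=-\frac{H\,G''}{(\Lambda')^2}>0 .
\end{equation}
The function $\Lambda$ is strictly monotone, and the characteristic speed is $dx/dt=W\Lambda(c)$. From now on $C$ denotes positive constants which depend only on the isotherms and on $\cI$, and $U\asymp U'$ means $U'/C\le U\le CU'$.

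\begin{lemma}\label{basic}
Every weak entropy solution satisfies $c\in\cI$. For almost every $t$, the function $W(t,\cdot)$ is nondecreasing and $W(t,0+)=u_b(t)G(c_b(t))$.
\end{lemma}

\pr For $k\in[0,1]$ we have $I'-kh'\ge1$. Hence $\psi=\operatorname{dist}(\cdot,\cI)$ has a flux $Q\ge\psi$ which vanishes on $\cI$. The test functions $(T'-t)_+(X'-x)_+$ give $c\in\cI$. The choice $\psi=-G$, $Q=0$ on $\cI$ gives the monotonicity and $W(t,0+)\ge u_bG(c_b)$. If $\ell$ is a tangent line of $G$, then $W\le u\ell(c)$, and $u\ell(c)$ is a conserved quantity with weak trace $u_b\ell(c_b)$ at $x=0$. The infimum over a countable dense set of tangents gives the reverse inequality.
\cqfd

In particular $u$ is bounded below by a positive number. The next lemma explains why we need no assumption on $h'$. Put $F=I-ch$, so that $F'+h=H$ and $F''=f''$.

\begin{lemma}\label{normal}
There is a change of unknowns, with a corresponding change of $h$ and $I$, after which
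\begin{equation}\label{signs}
F''<0,\qquad F'>0,\qquad h>0,\qquad G''<0,\qquad G'\ge0\qquad\hbox{on }\cI .
\end{equation}
It acts on $c$ by a diffeomorphism and multiplies $u$ by a positive smooth function of $c$. It preserves the form \eqref{psa}, the entropy inequalities, and the values of $W$, $\Lambda$ and $\gamma$.
\end{lemma}

\pr Exchanging the gases changes $f$ into $-f$ and preserves $H$ and $G$, so we may assume $f''<0$. Let $\ell(c)=1+(c-c^*)G'(c^*)/G(c^*)$. It is positive on $\cI$, since $G$ is concave. Put $\tilde u=u\ell(c)$ and $\tilde c=(c-c^*)/\ell(c)$, so that $d\tilde c/dc=\ell^{-2}$. This is a linear change of the conserved variables $(u,uc)$. It therefore preserves the form of the system and the family of convex entropies $u\psi(c)$.

The new fluxes are given by $d\tilde h/dc=h'\ell+H\ell'$ and $d\tilde I/dc=I'-c^*h'$. One finds
$$\tilde H=H\ell,\qquad \tilde G=\frac G\ell,\qquad \frac{d\tilde G}{d\tilde c}=G'\ell-G\ell',\qquad \frac{d^2\tilde G}{d\tilde c^2}=\ell^3G'',\qquad \frac{d^2\tilde F}{d\tilde c^2}=\ell^3f''.$$
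So $W$, $\Lambda$ and $\gamma$ are unchanged. The derivative of $\tilde G$ decreases and vanishes at the right end of the interval, so it is nonnegative.

We drop the tildes. Now $h$ and $F'$ are nonincreasing, and $\min h+\min F'=H(c^*)>0$. Adding a constant to $h$ subtracts it from $F'$, and a suitable constant makes both positive.
\cqfd

\section{Burgers dissipation and amplification}\label{secB}

In this section $J$ is a bounded open interval, $b\in L^\infty(J)$ and $\osc_Jb\le\omega$.

\subsection{The dissipation}

For $z>0$, let $\cC_z$ be the set of functions $g$ on $J$ such that $g(x)+x/z$ is nondecreasing. Put
$$D(z,J)=\inf_{g\in\cC_z}\int_J(b-g)^2,\qquad N(b,J)=\sup_{z>0}\frac{D(z,J)}z .$$
Let $S$ be a primitive of $b+x/z$ and $S^{**}$ its convex envelope on $\bar J$. We define
\begin{equation}\label{defE}
P_z=S-S^{**},\qquad g_z=b-P_z'\in\cC_z,\qquad E(z,J)=\int_J\Big(\frac12(b-g_z)^2+\frac{P_z}z\Big).
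\end{equation}
We write $E_b$ when the function has to be specified. The formula for $g_z$ is the classical projection on monotone functions, which is used for sticky particles in \cite{NS}. One may think of $E$ as the energy lost up to time $z$ under the Burgers equation by the waves issued from $J$. Only the definition \eqref{defE} will be used.

\begin{lemma}\label{elem}
\begin{enumerate}
\item[(a)] $\inf_Jb\le g_z\le\sup_Jb$, and $E(z,J)\le\min\big(\omega^2|J|,\ zV(b,J)\big)$.
\item[(b)] If $J_1,\dots,J_n\subset J$ are disjoint intervals, then $\sum_iE(z,J_i)\le E(z,J)$.
\item[(c)] If a point cuts $J$ into $J_1$ and $J_2$, then $E(z,J)\le E(z,J_1)+E(z,J_2)+\omega^3z$.
\end{enumerate}
\end{lemma}

\pr Call blocks the components of $\{P_z>0\}$. Outside the blocks, $g_z=b$ almost everywhere. On a block $B$, the function $g_z$ is affine with slope $-1/z$ and has the same mean $m$ as $b$. Since $P_z\ge0$ vanishes at the ends of $B$, the left value of $g_z$ is at most $\sup_Bb$ and its right value is at least $\inf_Bb$. Thus $|B|\le z\osc_Bb$.

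As $\int_BP_z'g_z=\int_BP_z/z$, the contribution of $B$ to $E$ is
$$\frac12\int_B(b^2-g_z^2)=\frac12\int_B\big((b-m)^2-(g_z-m)^2\big)\le|B|(\osc_Bb)^2\le z(\osc_Bb)^3 .$$
This proves (a), and shows that $E=\frac12\int_J(b^2-g_z^2)$.

Let $b^\flat$ be obtained by replacing $b$, on each $J_i$, by the function $g_z$ relative to $J_i$. The corresponding primitive lies between $S^{**}$ and $S$, so it has the same convex envelope. Hence
\begin{equation}\label{add}
E_b(z,J)=\sum_iE_b(z,J_i)+E_{b^\flat}(z,J),
\end{equation}
which gives (b). In case (c), this primitive is convex on $J_1$ and on $J_2$, so $b^\flat$ has at most one block.
\cqfd

The PSA system will produce a pair $(g,P)$ which has the properties of $(g_z,P_z)$ up to a factor $K$. The next lemma says that this is enough to recover $E$. We omit $J$ from the notation.

\begin{lemma}\label{stab}
\begin{enumerate}
\item[(a)] $E$ is nondecreasing in $z$, and $D(z)/2\le E(z)\le D(2z)$.
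\item[(b)] Let $K>1$, let $g\in\cC_{z/K}$ be bounded, and let $P\ge0$ be Lipschitz and vanish at the ends of $J$. Assume that $P'=\theta\,(b-g)$ with $1/K\le\theta(x)\le K$. Assume also that on each component of $\{P>0\}$, $g$ is Lipschitz and $g'\le-1/(Kz)$. Then, with $L=K^2(1+2\sqrt{K-1})$,
$$\frac1LE(z/L)\le\cE:=\int_J\Big(\frac12(b-g)^2+\frac Pz\Big)\le L\,E(Lz).$$
\item[(c)] For $\lambda>1$ and $\tilde b\in L^\infty(J)$, $\ E_{\tilde b}(z)\le\lambda E_b(\lambda z)+C_\lambda\int_J(\tilde b-b)^2$.
\end{enumerate}
\end{lemma}

\pr Put $\Phi(s)=sD(s)/2$. Let $(g,P)$ be as in (b), with $K\ge1$, and write $\cE=\cE_1+\cE_2$ for the two terms of the integral. Let $\tilde g\in\cC_s$. In computing $D(s)$ we may take $\tilde g$ bounded, by truncation. Integration by parts on the components of $\{P>0\}$ gives $\int P'(g-\tilde g)\ge(1/K-z/s)\cE_2$. Since $\frac\theta K-\frac{\theta^2}{2K^2}\ge\frac1{2K^2}$, we get
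$$\frac12\int(b-\tilde g)^2\ge\frac1K\int P'(b-\tilde g)-\frac1{2K^2}\int(P')^2\ge\frac{\cE_1}{K^2}+\frac1K\Big(\frac1K-\frac zs\Big)\cE_2 .$$
Also $\Phi(z/K)\le z\cE_1/K$. Therefore
\begin{equation}\label{subgrad}
\Phi(s)-\Phi(z/K)\ge\Big(\frac s{K^2}-\frac zK\Big)\cE\qquad\hbox{for all }s>0 .
\end{equation}

For $(g_z,P_z)$ and $K=1$, this says that $\Phi$ is convex and that $E(z)$ is a subgradient of $\Phi$ at $z$. As $\Phi\ge0$ and $\Phi(0+)=0$, (a) follows.

For (b), let $L_1=K+\sqrt{K-1}\le L$. Use \eqref{subgrad} with $s=L_1z$ and with $s=z/L_1$, together with $\Phi(s)-\Phi(z/K)\le(s-z/K)E(s)$. This gives
$$\cE\le K^2\,\frac{L_1-1/K}{L_1-K}\,E(L_1z),\qquad E(z/L_1)\le\frac{L_1-1/K}{L_1-K}\,\cE ,$$
and the fraction is at most $1+2\sqrt{K-1}$.

For (c), let $\tilde D$ refer to $\tilde b$. Since $\sqrt D$ is a distance to a set, $|\tilde D-D|\le\delta D+(1+1/\delta)\|\tilde b-b\|_2^2$ for all $\delta>0$. Since $D(z)\le D(\lambda z)\le2E_b(\lambda z)$, convexity gives
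$$E_{\tilde b}(z)\le\frac{\lambda\tilde D(\lambda z)-\tilde D(z)}{2(\lambda-1)}\le\Big(1+\delta\,\frac{\lambda+1}{\lambda-1}\Big)E_b(\lambda z)+C_{\lambda,\delta}\|\tilde b-b\|_2^2 .$$
It remains to choose $\delta$ small.
\cqfd

\subsection{Chains}

\begin{definition}
A chain in $J$ with gain $\beta>0$ consists of disjoint open intervals $J_1,\dots,J_n\subset J$, ordered from left to right, and of numbers $z_0>0$ and
$$z_j=z_{j-1}+\beta\,E(z_{j-1},J_j),\qquad1\le j\le n .$$
Let $\Gamma_\beta(z,J)$ be the supremum of $z_n$ over all such chains with $z_0=z$. The amplification and the index of $b$ on $J$ are
$$\cA_\beta(J)=\sup_{z>0}\frac{\Gamma_\beta(z,J)}z,\qquad\Theta(b,J)=\inf\{1/\beta\ ;\ \cA_\beta(J)<\infty\}\in[0,+\infty].$$
\end{definition}

The function $\Gamma_\beta(z,J)$ is nondecreasing in $\beta$, $z$ and $J$. Lemma \ref{elem}(a) and the chains with one interval give
\begin{equation}\label{trivial}
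\Gamma_\beta(z,J)\le z+\beta\omega^2|J|,\qquad\beta E(z,J)\le\cA_\beta(J)\,z .
\end{equation}
Since $E_{\eps b}(z)=\eps^2E_b(\eps z)$, and likewise for $D$, both $\Theta$ and $N$ are multiplied by $\eps^3$ when $b$ is multiplied by $\eps>0$. Adding a constant to $b$ does not change them.

\begin{lemma}\label{chains}
\begin{enumerate}
\item[(a)] If $0<z_j\le z_{j-1}+\beta E(z_{j-1},J_j)+\delta_j$ with $\delta_j\ge0$, then $z_n\le\Gamma_\beta(z_0+\sum\delta_j,J)$.
\item[(b)] If a point cuts $J$ into $J'$ on the left and $J''$ on the right, then
$$\Gamma_\beta(z,J)\le\Gamma_\beta\big((1+\beta\omega^3)\,\Gamma_\beta(z,J'),\,J''\big).$$
Hence $\Theta(b,J)=\max(\Theta(b,J'),\Theta(b,J''))$.
\item[(c)] If $\cA_\beta(J)\le M$, then $\cA_{\beta'}(J)\le2M$ for $\beta'=\beta\,(1+\frac1{2M^2})$.
\item[(d)] $\Theta\le4N$. If $N=\infty$ then $\Theta=\infty$. If $V(b,J)<\infty$ then $\Theta=0$.
\end{enumerate}
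\end{lemma}

\pr (a) By induction and the monotonicity of $E$, the $j$-th term of the chain starting from $z_0+\sum\delta_l$ is at least $z_j+\sum_{l>j}\delta_l$.

(b) Apply Lemma \ref{elem}(c) to the interval of the chain which contains the point, if there is one.

(c) Take a chain with gain $\beta'$, and assume that $z_{j-1}\le2Mz_0$. By Lemma \ref{elem}(b) and \eqref{trivial},
$$(\beta'-\beta)\sum_{l\le j}E(z_{l-1},J_l)\le\frac\beta{2M^2}E(2Mz_0,J)\le z_0 .$$
Then (a) gives $z_j\le\Gamma_\beta(2z_0,J)\le2Mz_0$, and we conclude by induction.

(d) If $4\beta N\le1$ and $z_{j-1}\le2z_0$, then $z_j\le z_0+\beta D(4z_0,J)\le2z_0$. So $\cA_\beta\le2$. The second assertion follows from \eqref{trivial} and $D\le2E$. Finally $z_j\le z_{j-1}(1+\beta V(b,J_j))$, so that $\cA_\beta\le\exp(\beta V(b,J))$.
\cqfd

\section{The blow up criterion}\label{secMain}

\subsection{Main result}

We apply Section \ref{secB} to $b_0=\Lambda(c_0)$. The \emph{amplification number} of $c_0$ is
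$$\bR=\sup_J\ \Big(\Theta(b_0,J)\ \inf_J\gamma(c_0)\Big),$$
where $J$ runs over the open subintervals of $]0,X[$. Let $\omega_*$ be the infimum of the numbers $\omega$ such that $]0,X[$ can be cut into finitely many intervals on which $\osc b_0\le\omega$. Always $\omega_*\le\osc_\cI\Lambda$. If $c_0$ is regulated, that is if it has one-sided limits at every point of $[0,X]$, then $\omega_*=0$.

\begin{theorem}[Blow up criterion]\label{main}
Assume (H). There is a constant $C_0$, depending only on the isotherms and on $\cI$, such that the following holds for all $T,X>0$, with $L_*=1+C_0\sqrt{\omega_*}$.
\begin{enumerate}
\item[(i)] If $\bR\ge L_*$, every weak entropy solution of \eqref{psa}-\eqref{data} satisfies $\|u\|_{L^\infty(\cQ)}=+\infty$.
\item[(ii)] If $\bR<1/L_*$ and $c_b\in BV^{1/3}$, a weak entropy solution exists, and all of them are bounded.
\item[(iii)] If the assumptions of (ii) hold on $]0,X'[$ for each $X'<X$, a weak entropy solution exists on $\cQ$.
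\end{enumerate}
In particular, if $c_0$ is regulated and $c_b\in BV^{1/3}$, a bounded weak entropy solution exists if and only if $\bR<1$.
\end{theorem}

For small data we obtain an exact alternative without any regularity.

\begin{corollary}\label{small}
Assume (H) and $c_b\in BV^{1/3}$, and label the gases so that $f''<0$. Let $\bar c$ be interior to $\cI$, let $\varphi\in L^\infty(0,X)$, and let $c_0=\bar c+\eps\varphi$. If
\begin{equation}\label{cone}
\sup_{z>0}\ \frac1z\,\inf\Big\{\int_0^X(\varphi-g)^2\ ;\ g'\ge-\frac1z\Big\}<\infty,
\end{equation}
a bounded weak entropy solution exists for all small $\eps>0$. If \eqref{cone} fails, there is none for any $\eps>0$ such that $c_0$ has values in $\cI$.
\end{corollary}

\pr The map $\Lambda$ is increasing and bi-Lipschitz, so both $\Lambda$ and its inverse send $\cC_z$ into $\cC_{z/C}$. Thus $N(b_0)\asymp N(c_0)=\eps^3N(\varphi)$ on $]0,X[$. Now apply Lemma \ref{chains}(d) and the theorem.
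\cqfd

Some comments are in order.
\begin{itemize}
\item The theorem contains the blow up of \cite{BGJ10}. If $b_0$ drops by $\delta$ between two constant states, a fixed small interval around the jump has $E=\delta^3z/12$ for small $z$. So $N=\bR=\infty$ when $c_0$ alternates between \emph{any} two distinct values on consecutive intervals accumulating at $X$. Parts (iii) and (i) give a solution which blows up.
\item If $c_0\in BV^{1/3}$ then $\bR=0$, in agreement with \cite{BGJP}.
\item \emph{Every} $c_0$ outside the Besov space $B^{1/3}_{1,\infty}$ has $\bR=\infty$. Indeed, if $N<\infty$, then $\|b_0-g_z\|_{L^1}=O(\sqrt z)$ and $g_z$ has variation $O(1/z)$. The choice $z=r^{2/3}$ gives $\|b_0(\cdot+r)-b_0\|_{L^1(0,X-r)}=O(r^{1/3})$.
\item For regulated $c_0$ and $c_b\in BV^{1/3}$, the maximal length of a column carrying a weak entropy solution is the supremum of the $X'\le X$ such that $\bR<1$ on $]0,X'[$. It may be zero. It does not depend on $T$, $c_b$ or $u_b$.
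\end{itemize}

We first describe the characteristics. Then we derive a differential equation for the local time, compare it with chains, and pass to pointwise bounds. Throughout the proof we assume \eqref{signs}, as Lemma \ref{normal} allows, and $(u,c)$ is an arbitrary weak entropy solution. The functionals of Section \ref{secB} refer to $b_0$.

\subsection{Characteristics}

We use Lagrangian coordinates, as in \cite{W87} and, for the PSA system, \cite{BGJP}. Define $y$ and $\phi$, vanishing at the origin, by
$$dy=u\,dt-h(c)\,dx,\qquad d\phi=uc\,dt-I(c)\,dx=c\,dy-F(c)\,dx .$$
Their values on $\{t=0\}$ and $\{x=0\}$ are obtained by integrating the data. By Lemma \ref{basic}, the map $(t,x)\mapsto(x,y)$ is bi-Lipschitz for $x\le X'<X$. It sends $\cQ$ onto
$$\Omega=\{0<x<X,\ y(0,x)<y<y(T,x)\}.$$
We have $u\psi\,dt-Q\,dx=\psi\,dy-(Q-h\psi)\,dx$ and $(Q-h\psi)'=F'\psi'$. So $c$ is an entropy solution of $\dx c+\partial_yF(c)=0$ in $\Omega$.

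Since $F''<0$, it is given locally by the Lax--Oleinik formula, and it has the following classical properties (see \cite{Lax} and \cite[Chapter 11]{D}).
\begin{enumerate}
\item[(S1)] The variation of $c$ on a disc of $\Omega$ is bounded in terms of $F$, $\cI$, the radius, and the distance of the disc to $\partial\Omega$.
\item[(S2)] At each $p=(x,y)\in\Omega$ the limits $w_-=c(x,y+)\ge w_+=c(x,y-)$ exist. All limit values of $c$ at $p$ belong to $[w_+,w_-]$.
\item[(S3)] The backward half-line from $p$ with slope $F'(w_\pm)$ is a \emph{characteristic}: as long as it stays in $\Omega$, its points other than $p$ are points of continuity of $c$, where $c=w_\pm$.
\end{enumerate}

For $k\in\cI$ put
$$\phi_k=\phi-ky+F(k)x,\qquad A(c,k)=I(c)-kh(c)-F(k)=\int_k^c\big(F'(v)+h(c)\big)\,dv .$$
At fixed $t$ we have $\dx\phi_k=-A(c,k)$. The derivative of $\phi_k$ in the direction $(1,F'(k))$ of the $(x,y)$ plane is $F(k)+F'(k)(c-k)-F(c)\ge0$. Hence
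\begin{equation}\label{HL}
\begin{array}{c}
\phi_k\hbox{ is nondecreasing on the segments of }\Omega\hbox{ with slope }F'(k),\\
\hbox{and constant on the characteristics with value }k.
\end{array}
\end{equation}

The data are carried by the curve $\Sigma(\xi)=(\xi,y(0,\xi))$ for $\xi\ge0$ and $\Sigma(\xi)=(0,-\xi)$ for $\xi\le0$. We denote by $c_\Sigma(\xi)$ the prescribed concentration. It is $c_0(\xi)$ for $\xi>0$, and a reparametrization of $c_b$ for $\xi<0$.

Fix $t\in\,]0,T[$. By \eqref{signs}, the lines of constant time are decreasing graphs, while characteristics have positive slopes. So the characteristics issued from $(x,y(t,x))$, with values $w_\pm(x)$, stay in $\Omega$ until they meet $\Sigma$. They do so transversally, at parameters $\xi_-(x)\le\xi_+(x)$ which we call \emph{feet}. If $\sigma(x)=w_-(x)-w_+(x)$ is positive, we call $x$ a \emph{shock} and $]\xi_-(x),\xi_+(x)[$ its \emph{base}.

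\begin{lemma}\label{feet}
\begin{enumerate}
\item[(a)] If $x<x'$, then $\xi_+(x)\le\xi_-(x')$. As $x'\uparrow x$, both pairs $(w_\pm,\xi_\pm)(x')$ tend to $(w_-,\xi_-)(x)$. As $x'\downarrow x$, they tend to $(w_+,\xi_+)(x)$.
\item[(b)] If $\xi$ is the foot of a characteristic with value $w$, then for all small $r>0$
$$\inf_{]\xi-r,\xi[}c_\Sigma\le w\le\sup_{]\xi,\xi+r[}c_\Sigma .$$
In particular $\sigma(x)$ is at most the oscillation of $c_\Sigma$ on the base.
\end{enumerate}
\end{lemma}

\pr (a) By (S3), two characteristics which meet in $\Omega$ before time $t$ lie on the same line. This line meets the graph of $y(t,\cdot)$ only once, which gives the order of the feet. Let $w$ be a limit value of $w_\pm(x')$ as $x'\uparrow x$. Then $w\le w_-(x)$ by (S2). Also $F'(w)\le F'(w_-(x))$, since characteristics do not cross. So $w=w_-(x)$, and the feet converge by transversality. The other side is symmetric.

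(b) Let $p$ be the midpoint of the characteristic. As $c$ is continuous at $p$, the function $\phi_w$ is differentiable there, with zero gradient. The parallel segment from $\Sigma(\xi')$ passes within $C|\xi'-\xi|$ of $p$. So \eqref{HL} gives $\phi_w(\Sigma(\xi'))\le\phi_w(\Sigma(\xi))+o(|\xi'-\xi|)$. The derivative of $\phi_w\circ\Sigma$ is $w-c_\Sigma$ times a factor $\asymp1$, and (b) follows.
\cqfd

The bases are disjoint, so there are at most countably many shocks. The \emph{local time} is
$$Y(x)=\int_0^tu(s,x)\,ds=y(t,x)-y(0,x),\qquad\tau=Y(0)=\int_0^tu_b .$$
By \eqref{psa} and Lemma \ref{basic},
\begin{equation}\label{Y}
|Y'|\le C,\qquad Y(x)\le C\,Y(x')\quad\hbox{for }0\le x\le x'<X .
\end{equation}

\subsection{The amplification mechanism}\label{ssMech}

In this subsection $J\subset\,]0,X[$ is an open interval and $\bar c\in\cI$. We assume that $\Lambda(\bar c)$ and the values of $b_0$ on $J$ lie in an interval of length $\omega$, where $0<\omega\le1+\osc_\cI\Lambda$. We put $\bar\gamma=\gamma(\bar c)$.

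The letters $K$ and $L$ denote numbers of the form $1+C\omega$ and $1+C\sqrt\omega$ respectively, which may change from line to line. We write $U\simeq U'$ if $U=\theta U'$ with $1/K\le\theta\le K$. We do not assume that $\omega$ is small.

\begin{lemma}\label{profile}
Let $x_0<x_1$ be such that $\alpha=\xi_+(x_0)$ and $\alpha'=\xi_+(x_1)$ belong to $J$. On $[\alpha,\alpha']$ there are a bounded function $g$ and Lipschitz functions $P\ge0$ and $Z>0$ with the following properties.
\begin{enumerate}
\item[(a)] $P=0$ outside the bases, and $P'\simeq b_0-g$.
\item[(b)] $g'\ge-K/Z$ in the sense of distributions. On each base, $g$ is Lipschitz and $g'\simeq-1/Z$.
\item[(c)] $Z'\simeq\bar\gamma\,\big(\frac12(b_0-g)^2+P/Z\big)$.
\item[(d)] $Z\asymp Y$. Across the base $B$ of a shock, $Z$ grows at most by a factor $K$, and $|B|\asymp\sigma Z$.
\end{enumerate}
\end{lemma}

\pr By Lemma \ref{feet}(a), the set $\{(\xi,x)\,;\ \xi_-(x)\le\xi\le\xi_+(x)\}$ is a connected monotone curve. We parametrize its arc from $(\alpha,x_0)$ to $(\alpha',x_1)$ by $\xi+x$. Then $\xi$ and $x$ are nondecreasing Lipschitz functions. Along this arc we define $\kappa\in[w_+(x),w_-(x)]$, $\rho$ and $Z$ by
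\begin{gather*}
y(t,x)-y(0,\xi)=F'(\kappa)\,(x-\xi),\qquad \rho=\phi_\kappa(t,x)-\phi_\kappa(0,\xi),\\
Z=(x-\xi)\,(HG)(\kappa)+G'(\kappa)\,\rho .
\end{gather*}
The first relation gives
\begin{equation}\label{length}
Y(x)=\int_\xi^x\big(F'(\kappa)+h(c_0)\big)\asymp x-\xi,\qquad Y(\xi)=\int_\xi^x\big(F'(\kappa)+h(c(t,\cdot))\big)\asymp x-\xi .
\end{equation}
So $x-\xi\ge\tau/C$, and $\kappa$, $\rho$, $Z$ are Lipschitz along the arc. By \eqref{HL}, $\rho\ge0$, and $\rho=0$ unless $\xi$ is in a base. By Lemma \ref{feet}(b), $\kappa$ lies between $\inf_Jc_0$ and $\sup_Jc_0$.

We now differentiate along the arc, with $c_0$ evaluated at $\xi$. Note that $c(t,x)=\kappa$ for $dx$-almost every point. Note also that the derivative of $\phi_k(t,x)-\phi_k(0,\xi)$ in $k$ vanishes at $k=\kappa$. We obtain
\begin{align}
(x-\xi)F''(\kappa)\,d\kappa&=\big(F'(\kappa)+h(c_0)\big)\,d\xi-H(\kappa)\,dx,\label{dk}\\
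d\rho&=A(c_0,\kappa)\,d\xi,\label{dr}\\
dZ&=\eta(c_0,\kappa)\,d\xi+G''(\kappa)\,\rho\,d\kappa .\label{dZ}
\end{align}
The third equation follows from the first two and from $(HG)'=F''G$, with
$$\eta(c,k)=G(k)\big(h(c)-h(k)\big)+G'(k)A(c,k).$$
Since $\partial_kA=-F'(k)-h(c)$ and $HG'=-h'G$, we have $\partial_k\eta=G''(k)A(c,k)$. As $\eta(c,c)=0$,
$$\eta(c,k)=\int_k^c|G''(v)|\,A(c,v)\,dv .$$
Where $\rho>0$ we have $dx=0$. Hence $\rho$ and $Z$ are Lipschitz functions of $\xi$. Outside a countable set, $\kappa$ is also a function of $\xi$.

Put $g=\Lambda(\kappa)$ and $P=\rho\,\Lambda'(\bar c)/H(\bar c)$. Here $\Lambda'=-F''\Lambda/H>0$. We have
$$A(c_0,\kappa)\simeq H(\bar c)(c_0-\kappa),\qquad b_0-g\simeq\Lambda'(\bar c)(c_0-\kappa),\qquad\eta(c_0,\kappa)\simeq\frac{\bar\gamma}2(b_0-g)^2 .$$
With \eqref{dr}, this gives (a). Integrating \eqref{dr} from $\xi$ to $\xi_+(x)<x$, we find $\rho\le C\omega(x-\xi)$. Since $G'\ge0$, it follows that
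\begin{equation}\label{Zx}
Z\simeq(x-\xi)/\Lambda(\bar c).
\end{equation}
Equation \eqref{dk} reads
$$dg=\frac{\Lambda(\kappa)}{x-\xi}\Big(dx-\frac{F'(\kappa)+h(c_0)}{H(\kappa)}\,d\xi\Big),$$
which gives (b). On the bases, $G''(\kappa)\rho\,\kappa'\simeq\bar\gamma P/Z$, so \eqref{dZ} gives (c). Finally (d) follows from \eqref{length}, \eqref{Zx} and (b), since $x$ is constant on a base and $g$ drops there by $\Lambda(w_-)-\Lambda(w_+)\asymp\sigma$.
\cqfd

The next proposition is the central estimate. The constants $C$ in it do no harm, whereas the gain is determined up to the factor $L$.

\begin{proposition}\label{twosided}
If $J=\,]a,a'[$ with $0\le a<a'<X$, then for every $t\in\,]0,T[$
$$\frac1C\,\Gamma_{\bar\gamma/L}\big(Y(a)/C,\,J\big)\le Y(a')\le C\,\Gamma_{L\bar\gamma}\big(CY(a),\,J\big).$$
\end{proposition}

\pr Let $x_0=a+2Y(a)/\min F'$. If $a'\le x_0$, the result follows from \eqref{trivial} and \eqref{Y}. So assume $x_0<a'$. Then $y(t,x_0)-F'(w)(x_0-a)<y(0,a)$ for all $w\in\cI$, which shows that $\alpha=\xi_+(x_0)>a$. We apply Lemma \ref{profile} with $x_1=a'$. By \eqref{Y} and \eqref{length},
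\begin{equation}\label{ends}
Z(\alpha)\asymp Y(a),\qquad\alpha-a\le CZ(\alpha),\qquad Z(\alpha')\asymp Y(a')\asymp a'-\alpha' .
\end{equation}

\underline{Cells.} The feet in $[\alpha,\alpha']$ form a closed set, the complement of the bases. Put $\alpha_0=\alpha$. Let $\alpha_i$ be the first foot in $[\alpha_{i-1},\alpha']$ where $Z\ge(1+\omega)Z(\alpha_{i-1})$, or $\alpha'$ if there is none. This stops at some $\alpha_m=\alpha'$. Write $Z_i=Z(\alpha_i)$ and $S_i=\,]\alpha_{i-1},\alpha_i[$. By Lemma \ref{profile}(d),
\begin{equation}\label{cells}
Z_i\le KZ_{i-1}\quad(i\le m),\qquad Z_i-Z_{i-1}\ge\omega Z_{i-1}\quad(i<m).
\end{equation}
Thus Lemma \ref{stab}(b) applies on $S_i$ with $z=Z_{i-1}$. With Lemma \ref{profile}(c), it gives
\begin{equation}\label{step}
\frac{\bar\gamma}L\,E(Z_{i-1}/L,S_i)\le Z_i-Z_{i-1}\le L\bar\gamma\,E(LZ_{i-1},S_i).
\end{equation}
We now fix the values of $K$ and $L$ in \eqref{cells} and \eqref{step}.

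\underline{Upper bound.} Lemma \ref{chains}(a), applied to $z_i=LZ_i$, gives $Z_m\le\Gamma_{L^2\bar\gamma}(LZ_0,J)$. We conclude with \eqref{ends}.

\underline{Lower bound.} Put $\delta=1/(KL)$ and $\beta=\delta/(L/\bar\gamma+C_1\omega^2)$, where $C_1\ge1$ is chosen below. Consider a chain in $]\alpha,\alpha'[$ with gain $\beta$ and $z_0\le\delta Z_0$. We claim that
$$z_j\le\delta Z_i\qquad\hbox{whenever }J_j\subset\,]\alpha,\alpha_i[.$$
Assume this for the indices less than $j$. If $l\le j$ and $J_l$ meets $S_k$, the preceding intervals lie in $]\alpha,\alpha_k[$. So $z_{l-1}\le\delta Z_k\le Z_{k-1}/L$. Cut the intervals $J_l$ at the points $\alpha_k$ with $k<i$; each such point lies in at most one of them. Lemma \ref{elem}(b),(c), together with \eqref{cells} and \eqref{step}, gives
\begin{align*}
z_j-z_0&\le\beta\sum_{1\le k\le i}E(Z_{k-1}/L,S_k)+\beta\omega^3\sum_{1\le k<i}Z_{k-1}\\
&\le\beta\Big(\frac L{\bar\gamma}+\omega^2\Big)(Z_i-Z_0)\le\delta(Z_i-Z_0).
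\end{align*}
This proves the claim. Hence $\Gamma_\beta(\delta Z_0,]\alpha,\alpha'[)\le Z_m$.

It remains to add the two end intervals. We have $\beta\omega^2\le\delta/C_1$. By \eqref{ends}, we can choose $C_1$ so that $\beta\omega^3\le1$ and $\beta\omega^2(\alpha-a)\le\delta Z_0/4$. Then \eqref{trivial} and Lemma \ref{chains}(b), used at $\alpha$ and at $\alpha'$, give
$$\Gamma_\beta(\delta Z_0/4,J)\le2Z_m+(a'-\alpha')\le CY(a').$$
Since $\delta Z_0\asymp Y(a)$ and $\bar\gamma/\beta\le1+C\sqrt\omega$, the proof is complete.
\cqfd

\subsection{From the local time to the velocity}

\begin{proposition}\label{point}
Let $V_b=V(c_b,]0,T[)$ and $N=N(b_0,]0,X[)$. For almost every $(t,x)\in\cQ$,
$$\ln\frac{u(t,x)}{u_b(t)}\le C\Big(1+V_b+\frac1\tau\min\big(x,\ (1+N)\sup Y\big)\Big).$$
\end{proposition}

\pr \underline{Jumps of $W$.} By (S1), $c\in BV_{loc}(\cQ)$. The $BV$ chain rule \cite[Theorem 3.96]{AFP} gives $\dt h(c)=\hat h\,\dt c$ and $\dt I(c)=\hat I\,\dt c$, where $\hat h$ and $\hat I$ are the means of $h'$ and $I'$ between the two traces of $c$. So $\dx u$ and $\dx(uc)$ are measures, and
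$$\hat I\,\dx u=\hat h\,\dx(uc).$$
By slicing \cite[Section 3.11]{AFP}, for almost every $t$ the functions $u(t,\cdot)$ and $c(t,\cdot)$ are in $BV_{loc}$ and satisfy the same relation. By Lemma \ref{feet}(a), the traces of $c(t,\cdot)$ are $w_\pm$.

Away from the shocks the relation reads $H\,\dx u=h'u\,\dx c$, that is $\dx W=0$. At a shock, with $s=[F]/[c]$, it reads
$$\frac{W_+}{W_-}=\frac{\big((s+h)G\big)(w_+)}{\big((s+h)G\big)(w_-)} .$$
The derivative of $(s+h)G$ is $(s-F')G'$. On $[w_+,w_-]$, the function $s-F'$ has mean zero and is $O(\sigma)$. This gives the usual cubic estimate $W_+/W_-\le1+C\sigma^3$. By Lemma \ref{basic},
$$\ln\frac{u(t,x)}{u_b(t)}\le C+C\sum_{x'\le x}\sigma(x')^3 .$$

\underline{The sum over shocks.} By Lemma \ref{feet}(b), the shocks with $\xi_+\le0$ contribute at most $V_b$. At most one shock has $\xi_-\le0<\xi_+$. Any finite set of the other shocks is covered by Lemma \ref{profile}, with $J=\,]0,X[$ and suitable $x_0$, $x_1$. Their bases $B$ are disjoint, lie in $]0,x[$, and satisfy $\sigma\le C|B|/\tau$. So they contribute at most $Cx/\tau$.

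For the other bound, take $z=C\sup Y$ so large that $g'\le-2/z$ on the bases, and let $g_z$ be relative to $]0,X[$. On a base, $(g_z-g)'\ge1/(CZ)$, so that
$$\int_B(g_z-g)^2\ge\frac{|B|^3}{C\sup_BZ^2}\ge\frac{\sigma^3\tau}C .$$
On the other hand $\int(b_0-g_z)^2\le2E(z)\le4Nz$, and $\int(b_0-g)^2\le C\sup Y$ by Lemma \ref{profile}(c),(d). Summing over the bases gives $\tau\sum\sigma^3\le C(1+N)\sup Y$.
\cqfd

\subsection{Proof of Theorem \ref{main}}

We take for $C_0$ a constant such that Proposition \ref{twosided} holds with $L=L(\omega)=1+C_0\sqrt\omega$. On each interval $J$ we choose $\bar c$ in the essential range of $c_0|_J$ so that $\gamma(\bar c)=\gamma_J:=\inf_J\gamma(c_0)$.

\medskip
\underline{Blow up.} Suppose that there is a bounded solution. We show that $\bR<L_*$. There is $M_0$ such that $\sup Y\le M_0\tau$ for all $t$. If $\osc_Jb_0\le\omega$, Proposition \ref{twosided} and \eqref{Y} give
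$$\Gamma_{\gamma_J/L(\omega)}(\tau/C,J)\le CM_0\,\tau\qquad\hbox{for }0<\tau<\int_0^Tu_b .$$
This also holds if $J$ ends at $X$: cut $J$ at $a'$, use Lemma \ref{chains}(b) and \eqref{trivial}, and let $a'\to X$. Larger starting values are covered by \eqref{trivial}. Hence $\cA_{\gamma_J/L(\omega)}(J)\le M$, where $M$ \emph{depends neither on $J$ nor on $\omega$}. Lemma \ref{chains}(c) gives
\begin{equation}\label{gap}
\gamma_J\,\Theta(b_0,J)\le L(\omega)\Big(1+\frac1{2M^2}\Big)^{-1}.
\end{equation}

Now let $\omega>\omega_*$. An arbitrary $J$ can be cut into finitely many intervals with oscillation at most $\omega$. By Lemma \ref{chains}(b), one of them has the same index as $J$, and the infimum of $\gamma(c_0)$ on it is at least $\gamma_J$. So \eqref{gap} holds for every $J$. Letting $\omega\downarrow\omega_*$, we get $\bR<L_*$. This proves (i).

\medskip
\underline{A priori bound.} Under the assumptions of (ii), choose $\omega>\omega_*$ with $L(\omega)\bR<1$. Cut $]0,X[$ into intervals $J^1,\dots,J^n$ with oscillation at most $\omega$, and put $\beta_i=L(\omega)\gamma_{J^i}$. Then $\beta_i\Theta(b_0,J^i)<1$, so $M_i=\cA_{\beta_i}(J^i)$ is finite.

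Let $(u,c)$ be any weak entropy solution. Proposition \ref{twosided}, used successively in the intervals $J^i$, gives
$$\sup Y\le\tau\prod_{i=1}^n(CM_i)\qquad\hbox{for all }t.$$
Lemma \ref{elem}(c) and \eqref{trivial} give $N\le C\sum_iM_i$. By Proposition \ref{point}, $u/u_b$ is bounded on $\cQ$ by a number which depends only on the isotherms, $\cI$, $n$, the $M_i$ and $V_b$.

\medskip
\underline{Existence.} Let $b^\eps$ be equal on each $J^i$ to the function $g_\eps$ relative to $J^i$. It has bounded variation, and its values on $J^i$ lie between the bounds of $b_0$ there. So Proposition \ref{twosided} applies to the datum $\Lambda^{-1}(b^\eps)$ with the same $\bar c$ and $\omega$. Moreover $\int(b^\eps-b_0)^2\le4N\eps$.

We check that the amplifications of $b^\eps$ are bounded independently of $\eps$. Choose $\lambda>1$ with $\lambda^2\beta_i\Theta(b_0,J^i)<1$ for all $i$, and take a chain for $b^\eps$ in $J^i$ with gain $\beta_i$. If $z_0\le\eps$, the chain is constant, because $b^\eps\in\cC_\eps$ on $J^i$. If $z_0>\eps$, Lemma \ref{stab}(c) and Lemma \ref{chains}(a), applied to the numbers $\lambda z_j$, give
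$$\lambda z_j\le\cA_{\lambda^2\beta_i}(J^i)\,(\lambda z_0+C_\lambda N\eps)\le\cA_{\lambda^2\beta_i}(J^i)\,(\lambda+C_\lambda N)\,z_0 ,$$
where $\cA$ refers to $b_0$ and is finite.

Next, sample $c_b$ at points of continuity. This gives step functions $c_b^\eps\to c_b$ almost everywhere, with cubic variation at most $V_b$. By \cite{BGJ07}, the data $(\Lambda^{-1}(b^\eps),c_b^\eps,u_b)$ have a solution $(u^\eps,c^\eps)$. By the a priori bound and Lemma \ref{basic}, $\ln u^\eps$ is bounded uniformly in $\eps$. The Lagrangian maps are then uniformly bi-Lipschitz, and (S1) bounds $c^\eps$ in $BV_{loc}(\cQ)$.

Along a subsequence, $c^\eps$ converges almost everywhere and $u^\eps$ converges weakly-$*$. The entropy inequalities are linear in $u$, so they pass to the limit. This proves (ii).

For (iii), take solutions on $]0,T[\,\times\,]0,X_k[$ with $X_k\uparrow X$. For each $X'<X$, the a priori bound on $]0,T[\,\times\,]0,X'[$ does not depend on $k$. The same compactness argument and a diagonal extraction give a solution on $\cQ$.
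\cqfd

\subsection{An explicit critical amplitude}

A \emph{tooth} of height $a$ and scale $s$ is an interval of length $as$ on which a function decreases linearly from $a/2$ to $-a/2$. Let $a_m\in\,]0,1]$ tend to $0$, and let $n_m=\lceil m/a_m^3\rceil$. The $m$-th packet consists of $n_m$ adjacent teeth of height $a_m$, with scales $s_m(1+a_m^3)^j$, $0\le j<n_m$, from left to right.

We let $s_m$ decrease so fast that the total length is at most $X$, and that the intervals $[s,(1+a^3)s[$ attached to the teeth are disjoint. We place the packets side by side, in order, accumulating at $X$, and complete by $0$ on the left. This defines a regulated function $\varphi$, which has bounded variation on $[0,X']$ for each $X'<X$.

\begin{proposition}\label{example}
Let $\Lambda(c_0)=\Lambda(\bar c)+\eps\varphi$ with $\eps>0$, and assume (H) and $c_b\in BV^{1/3}$. Then a weak entropy solution exists on $\cQ$, and the velocity of any such solution is unbounded if and only if
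$$\eps^3\,\gamma(\bar c)\ge36\sqrt3 .$$
\end{proposition}

Both cases occur when $\bar c$ is interior to $\cI$, since the heights $a_m$ can be arbitrarily small.

\medskip
\pr Let $J$ be an interval, and let $\vartheta$ be the fraction of a given tooth which lies in $J$. Apply \eqref{add} to these pieces of teeth. All the jumps of $\varphi^\flat$ are upward, so $\varphi^\flat\in\cC_z$, and
$$E_\varphi(z,J)=\sum_{\rm teeth}\vartheta^3\,\frac{a^3s}{24}\Big(1-\frac{s^2}{z^2}\Big)_+ .$$
(The proof of \eqref{add} is the same for countably many intervals.)

With the gain $36\sqrt3$, a whole tooth sends $z=\sqrt3\,s$ to $\sqrt3\,(1+a^3)s$. So the $m$-th packet carries a chain with ratio $(1+a_m^3)^{n_m}\ge2^m$, and $\cA_{36\sqrt3}=\infty$.

Conversely, the maximum of $v(1-v^2)/24$ on $[0,1]$ is $1/(36\sqrt3)$. Hence every chain with gain $\beta$ satisfies
$$\ln\frac{z_n}{z_0}\le\beta\sum_j\frac{E_\varphi(z_{j-1},J_j)}{z_{j-1}}\le\frac\beta{24}\sum_{s\le z_0}\frac{a^3s}{z_0}+\frac\beta{36\sqrt3}\sum_{z_0<s\le z_n}a^3 .$$
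The intervals $[s,(1+a^3)s[$ are disjoint, so the first sum on the right is at most $2$. For $\delta>0$, all but finitely many teeth satisfy $a^3\le(1+\delta)\ln(1+a^3)$. So the second sum is at most $(1+\delta)\ln(2z_n/z_0)$ plus a constant independent of the chain. Thus $\cA_\beta<\infty$ for $\beta<36\sqrt3$.

Therefore $\Theta(\varphi,J)=1/(36\sqrt3)$ if $J$ ends at $X$, and $\Theta(\varphi,J)=0$ otherwise. Since $c_0(X-)=\bar c$, we get $\bR=\eps^3\gamma(\bar c)/(36\sqrt3)$, and Theorem \ref{main} applies.
\cqfd

\section{Conclusion}

We close with some remarks on the scope of the result.
\begin{itemize}
\item Below $BV^{1/3}$, fractional variation does not decide whether the velocity blows up. In Proposition \ref{example}, the datum belongs to $BV^s$ for all $s<1/3$ if $a_m$ decreases geometrically, and to no $BV^s$ if $a_m$ decreases like $1/\ln m$. The critical amplitude is the same in both cases.
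\item It was conjectured in \cite{BGJ10} that a velocity which stays bounded at $t=0$ does not blow up. Under (H), and for $c_b\in BV^{1/3}$, Proposition \ref{point} gives $\ln u(t,x)=O(1+x/t)$ for every weak entropy solution and every $c_0$. So in this setting a bound in a neighbourhood of $\{t=0\}$ implies a bound on $\cQ$.
\item Our criterion is exact for regulated data, and for small multiples of any bounded profile. For data which are not regulated, we do not decide the range $1/L_*\le\bR<L_*$. We have not characterized the blow up caused by an inflow $c_b\notin BV^{1/3}$, nor treated data whose range contains a zero of $f''$ or $G''$.
\end{itemize}

\end{document}
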